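\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\N}{\mathsf N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Dehn twists and smooth spectral curves]
{Dehn twists and smooth spectral curves for surface group
representations to $\SL(2,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wentworth and Wolf proved that the Higgs bundle of a nonelementary
$\SL(2,\C)$-representation of a surface group has a smooth spectral curve for
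some choice of complex structure. We give an elementary proof, in which the
complex structure is that of a square-tiled surface twisted many times about a
single curve.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma$ whose genus $g$ is at least two. Hitchin
asked for which representations of $\pi_1(\Sigma)$ the complex structure on
$\Sigma$ can be chosen so that the associated Higgs bundle has a smooth spectral
curve. For $\SL(2,\C)$ the answer was found by Wentworth and Wolf \cite{WW}, and
the purpose of this note is to reach it by elementary means. Write
$\N\subset\SL(2,\C)$ for the group of diagonal and antidiagonal matrices. A
representation is \emph{elementary} if it is reducible, or is conjugate into
$\SU(2)$ or into $\N$.

\begin{theorem}[Wentworth--Wolf]\label{thm:main}
Let $\rho:\pi_1(\Sigma)\to\SL(2,\C)$ be semisimple. The Higgs bundle of $\rho$
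lies over the discriminant locus of the Hitchin fibration for all Riemann surface
structures on $\Sigma$ exactly when $\rho$ is elementary.
\end{theorem}

The proof in \cite{WW}, which is the only one we know of, starts from the theorem
of Gallo, Kapovich and Marden \cite{GKM} that a nonelementary $\rho$ is the
holonomy of a projective structure. It goes on to use Thurston's pleated
surfaces, harmonic maps to $\R$-trees, and the differentiability and properness
of an energy function on Teichm\"uller space. None of these is needed below. We
use one energy comparison on a fixed Riemann surface, flips of triangulations,
and computations with $2\times2$ matrices.

Here is the background. For a Riemann surface structure $X$ on $\Sigma$, the base
of the Hitchin fibration is the finite dimensional space $Q(X)$ of holomorphic
quadratic differentials. The \emph{discriminant locus} is the closed cone
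$\Delta(X)\subset Q(X)$ formed by $0$ and the differentials with a multiple zero.
A locally Lipschitz $\rho$-equivariant map $f:\widetilde X\to\Hyp^3$ has energy
\[
E(f)=\int_X\bigl(|\partial_xf|^2+|\partial_yf|^2\bigr)\,dx\,dy ,
\]
where $z=x+iy$ is a local conformal coordinate. By the theorem of Corlette and
Donaldson \cite{Cor,Don}, if $\rho$ is semisimple then the minimum of $E$ is
attained by a smooth map $v$, the \emph{equivariant harmonic map}. Its
\emph{Hopf differential}
\begin{equation}\label{eq:hopf}
\Phi=\bigl(|\partial_xv|^2-|\partial_yv|^2
      -2i\langle\partial_xv,\partial_yv\rangle\bigr)\,dz^2
\end{equation}
belongs to $Q(X)$ and does not depend on the choice of minimizer. Up to a nonzero
constant factor, it is the image of the Higgs bundle of $\rho$ under the Hitchin
fibration \cite{Hit,Don}. As in \cite{WW}, Theorem~\ref{thm:main} can therefore
be restated as follows.

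\begin{theorem}\label{thm:harmonic}
A semisimple representation $\rho:\pi_1(\Sigma)\to\SL(2,\C)$ is nonelementary if
and only if, for some Riemann surface structure on $\Sigma$, all zeros of the
Hopf differential of the $\rho$-equivariant harmonic map are simple.
\end{theorem}

\begin{remark}\label{rem:easy}
\begin{enumerate}[(i)]
\item One implication is easy, and we argue as in \cite{WW}. If $\rho$ is
semisimple and elementary, it preserves a point or a geodesic of $\Hyp^3$.
Nearest point projection onto this set is equivariant and does not increase
energy, so $v$ may be taken to have values in it. Locally $v$ is then a real
harmonic function, and $\Phi=4(\partial v)^2$. Hence either $\Phi=0$, or its
divisor, which has degree $4g-4>0$, is even. In both cases $\Phi\in\Delta(X)$.
\item The method of \cite{WW} also yields a foliation without saddle connections.
That refinement is not part of Theorems~\ref{thm:main} and~\ref{thm:harmonic},
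and we do not pursue it.
\end{enumerate}
\end{remark}

The plan for the other implication is this. We choose a separating curve $c$ with
loxodromic image, and present $\Sigma$ as a flat cylinder with core $c$ whose
ends are folded onto trivalent graphs. The differential $dz^2$ then has simple
zeros. Twisting $n$ times about $c$ forces the harmonic map to stretch across the
cylinder at a rate proportional to $n$, provided that the stretching does not
cancel at the graphs. The rescaled Hopf differentials then tend to $-dz^2$, and
so they eventually have simple zeros. This is Section~\ref{sec:twist}. In
Section~\ref{sec:flips} we choose graphs at which there is no cancellation, and
in Section~\ref{sec:proof} we choose $c$.

Several of the ideas have earlier sources. The flat surfaces are one-cylinder
Jenkins--Strebel surfaces \cite{Str}. Limits of rescaled Hopf differentials, and
the comparison of energy with lengths of curves, are studied in much greater
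generality by Wolf \cite{Wol}, Minsky \cite{Min}, and Daskalopoulos, Dostoglou
and Wentworth \cite{DDW}. Lemma~\ref{lem:flips} and its proof by flipping bad
edges are a special case of work of Allegretti and Bridgeland
\cite[Section~9]{AB}. Making traces large by Dehn twists is the method of
\cite[Part~A]{GKM}. Indeed, a suitable curve $c$ can be read off from the
Schottky pants decompositions constructed there, in the corrected form due to
Le~Fils \cite{LF} (see also \cite{DLS}). A reader willing to quote that work may
stop after Section~\ref{sec:flips}. One curve is much easier to find than a pants
decomposition, however, and we find it directly. No result mentioned in this
paragraph is assumed.

\section{Square-tiled surfaces, Dehn twists, and harmonic maps}\label{sec:twist}

This section contains all of the analysis. From now on $\rho$ is nonelementary.
A matrix in $\SL(2,\C)$ is \emph{loxodromic} if its trace is not in $[-2,2]$. It
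is then conjugate to $\diag(\lambda,\lambda^{-1})$ with $|\lambda|>1$. This
diagonal matrix translates its axis by $2\log|\lambda|$ and moves every point of
$\Hyp^3$ at least that far. The stabilizer of its axis is $\N$.

Suppose that a simple closed curve $c$ through the base point cuts $\Sigma$ into
two sides $\Sigma_1$ and $\Sigma_2$, and that
\[
C=\rho(c)=\diag(\lambda,\lambda^{-1}),\qquad \ell=2\log|\lambda|>0 .
\]
Put $G_i=\pi_1(\Sigma_i)$, so that $\pi_1(\Sigma)=G_1*_{\langle c\rangle}G_2$.
Let $p_1=\infty=[e_1]$ and $p_2=0=[e_2]$ be the fixed points of $C$ in $\C P^1$.
An arc in $\Sigma_i$ with ends on $c$ can be closed up along $c$ to give
$\gamma\in G_i$, well defined up to inversion and multiplication on either side
by powers of $c$. We call the arc \emph{good} if $\rho(\gamma)p_i\neq p_i$, and
\emph{bad} otherwise. In terms of matrix entries, good means
\begin{equation}\label{eq:good}
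\rho(\gamma)_{21}\neq0\quad\text{if } i=1,\qquad\qquad
\rho(\gamma)_{12}\neq0\quad\text{if } i=2 .
\end{equation}
A \emph{triangulation} of $\Sigma_i$ is a family of disjoint arcs which becomes a
one-vertex triangulation when $c$ is collapsed to a point. It is \emph{good} if
all its arcs are good.

\begin{lemma}\label{lem:twist}
Suppose that $\Sigma_1$ and $\Sigma_2$ have good triangulations. Then for some
Riemann surface structure on $\Sigma$, all zeros of the Hopf differential of the
$\rho$-equivariant harmonic map are simple.
\end{lemma}

\begin{proof}
Let $\Gamma_i\subset\Sigma_i$ be the trivalent graph dual to the triangulation.
Cutting $\Sigma$ along $\Gamma_1\cup\Gamma_2$ gives an annulus with core $c$,
whose $i$th boundary circle runs twice over each edge of $\Gamma_i$. Give the
edges positive integer lengths in such a way that the two circles have the same
length $m$. Identify the annulus with the flat cylinder $(\R/m\Z)\times[0,1]$,
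isometrically on the boundary, with the vertices at integer points, $\Gamma_1$ at
$y=0$, and $c$ at $y=1/2$. The edges are reglued by maps
$z\mapsto-z+\mathrm{const}$. We obtain a Riemann surface $X$ tiled by $m$ unit
squares, and a differential $q=dz^2\in Q(X)$. Its only singularities are the
vertices of the graphs, where the cone angle is $3\pi$. Thus $q\notin\Delta(X)$.

For $n\geq1$, let $\rho_n$ be the representation equal to $\rho$ on $G_1$ and to
$C^n\rho\,C^{-n}$ on $G_2$. Let $v_n:\widetilde X\to\Hyp^3$ be the
$\rho_n$-equivariant harmonic map and $\Phi_n$ its Hopf differential. We have
$\rho_n=\rho\circ\tau_*^n$ for a Dehn twist $\tau$ about $c$. Transporting $X$
and $v_n$ by $\tau^n$ therefore gives a Riemann surface structure on $\Sigma$
together with its $\rho$-equivariant harmonic map. Since $\Delta(X)$ is a closed
cone, it is enough to prove that
\begin{equation}\label{eq:limit}
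\Phi_n/(n\ell)^2\longrightarrow-q\qquad\text{as }n\to\infty .
\end{equation}

We first bound the energy from above. In $\widetilde X$, the strip
$\R\times[0,1]$ stabilized by $\langle c\rangle$ lies between trees
$\widetilde\Gamma_1$ and $\widetilde\Gamma_2$ with stabilizers $G_1$ and $G_2$.
Fix Lipschitz $\rho|_{G_i}$-equivariant maps $h_i:\widetilde\Gamma_i\to\Hyp^3$.
Let $f_n$ equal $h_1$ on $\widetilde\Gamma_1$ and $C^nh_2$ on
$\widetilde\Gamma_2$, and let it send each vertical segment of the strip to a
geodesic, at constant speed. This extends uniquely to a $\rho_n$-equivariant
locally Lipschitz map on $\widetilde X$. By convexity of the distance function of
$\Hyp^3$, $|\partial_xf_n|$ is at most the larger of the Lipschitz constants of
$h_1$ and $h_2$. Comparison with a point on the axis of $C$ gives, for
$0\leq x\leq m$,
\[
|\partial_yf_n|=d\bigl(h_1(x,0),C^nh_2(x,1)\bigr)\leq n\ell+O(1).
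\]
Consequently
\begin{equation}\label{eq:upper}
E(v_n)\leq E(f_n)\leq m(n\ell)^2+O(n).
\end{equation}

Next we bound the vertical stretching from below. As $X$ is square-tiled, the
vertical leaves with $x\notin\Z$ are closed and fall into finitely many homotopy
classes. The curve $c$ cuts such a leaf into an even number $2k$ of arcs of
length one, lying alternately in $\Sigma_1$ and $\Sigma_2$. Each arc crosses
$\Gamma_1\cup\Gamma_2$ exactly once, so it is homotopic to an arc of one of the
triangulations, and is good. The leaf therefore represents an element
$\gamma=\alpha_1\beta_1\cdots\alpha_k\beta_k$, where the $\alpha_j\in G_1$ and
$\beta_j\in G_2$ satisfy \eqref{eq:good}. Since
\[
\lambda^{-2n}\,C^n\rho(\beta_j)\,C^{-n}\longrightarrow
\rho(\beta_j)_{12}\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
we find that
\[
\lambda^{-2kn}\tr\rho_n(\gamma)\longrightarrow
\prod_{j=1}^k\rho(\alpha_j)_{21}\,\rho(\beta_j)_{12}\neq0 .
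\]
So $\rho_n(\gamma)$ has translation length $2kn\ell+O(1)$. By equivariance, this
is a lower bound for the integral of $|\partial_yv_n|$ along the leaf, whose
length is $2k$. Integration over all leaves gives
\begin{equation}\label{eq:lower}
\int_X|\partial_yv_n|\,dx\,dy\geq mn\ell-O(1).
\end{equation}

By \eqref{eq:upper} and \eqref{eq:lower},
\begin{multline*}
\int_X\Bigl(|\partial_xv_n|^2+\bigl(|\partial_yv_n|-n\ell\bigr)^2\Bigr)dx\,dy\\
=E(v_n)-2n\ell\int_X|\partial_yv_n|\,dx\,dy+m(n\ell)^2\leq O(n).
\end{multline*}
Hence $|\partial_xv_n|/(n\ell)\to0$ and $|\partial_yv_n|/(n\ell)\to1$ in $L^2$.
By \eqref{eq:hopf} and the Cauchy--Schwarz inequality, \eqref{eq:limit} holds in
the $L^1$ norm on $Q(X)$.
\end{proof}

\section{Flips and good triangulations}\label{sec:flips}

Call a separating simple closed curve $c$ \emph{admissible} if $\rho(c)$ is
loxodromic and neither $\rho(G_1)$ nor $\rho(G_2)$ preserves its axis. This is
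all that is needed to apply Lemma~\ref{lem:twist}. We conjugate $\rho$ so that
the notation of Section~\ref{sec:twist} applies.

\begin{lemma}\label{lem:flips}
Both sides of an admissible curve have good triangulations.
\end{lemma}

\begin{proof}
The orbit $\rho(G_i)p_i$ has at least three points. Otherwise, being
$C$-invariant, it would be $\{0,\infty\}$ or $\{p_i\}$. The first is excluded by
admissibility. In the second case $\rho(G_i)$ would be triangular, and $C$, a
product of commutators in this group, would be unipotent.

In the universal cover of $\Sigma_i$, let $\tilde c$ be the boundary component
stabilized by $c$, and give the component $\gamma\tilde c$ the label
$\rho(\gamma)p_i$. The boundary components are the vertices of any lifted
triangulation, and an edge is good exactly when its ends have different labels.

Take a triangulation with as many good edges as possible, and suppose that it has
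a bad edge. With only one vertex, no triangle is glued to itself along an edge.
So every edge is a diagonal of a quadrilateral and can be flipped, that is,
replaced by the other diagonal. By maximality, the flip of a bad edge is bad. The
quadrilateral around any lifted bad edge thus has labels $\xi,\eta,\xi,\eta$ in
cyclic order. In particular, if a triangle had only one label, its three
neighbors would have that label only, and by connectedness so would all
triangles. This is impossible, so $\xi\neq\eta$ for every bad edge.

The universal cover is therefore tiled by quadrilaterals with two alternating
labels and triangles with three labels. Adjacent quadrilaterals carry the same
two labels, and there are at least three labels in all, so some quadrilateral is
adjacent to a triangle with three labels. Their union is a pentagon, made of
three triangles with distinct images in $\Sigma_i$. One vertex of this pentagon
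has a label which occurs at none of the other four. Retriangulate the pentagon
using the two diagonals from that vertex. Both are good, whereas one of the two
old diagonals was bad. This contradicts maximality.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to find an admissible curve. We use generators of $\pi_1(\Sigma)$ any
two of which cross once. Present $\Sigma$ as a regular $4g$-gon with opposite
sides identified. The segments joining midpoints of opposite sides, oriented
toward $2g$ consecutive sides, give simple loops $\gamma_1,\dots,\gamma_{2g}$
based at the center. They generate $\pi_1(\Sigma)$, and reading around the
complementary disk gives the relation
\begin{equation}\label{eq:relation}
(\gamma_1\gamma_2^{-1}\gamma_3\cdots\gamma_{2g}^{-1})\,
(\gamma_1^{-1}\gamma_2\gamma_3^{-1}\cdots\gamma_{2g})=1 .
\end{equation}
A \emph{full star} is the image of the sequence $(\gamma_1,\dots,\gamma_{2g})$
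under a homeomorphism of $\Sigma$, and a \emph{star} is a subsequence of a full
star. We move the base point and conjugate $\rho$ freely. The following facts
will be used.
\begin{enumerate}[(a)]
\item A nonseparating simple loop is a star, and so is a pair of simple loops
crossing once. Every star is the initial segment of a full star. (In each case
the complement of the loops is connected, so this follows from the classification
of surfaces; see \cite[Section~1.3]{FM}.)
\item A regular neighborhood of a star $(s,t)$ is a one-holed torus. Its boundary
is the separating curve $[s,t]=sts^{-1}t^{-1}$, and it contains the nonseparating
simple curve $s^{-1}t$. A regular neighborhood of a star $(a,s,t)$ is a two-holed
torus, bounded by the nonseparating curves
\[
w=as^{-1}t,\qquad w'=a^{-1}st^{-1}.
\]
\item Let $n\in\Z$. If $(a,t_1,\dots,t_k)$ is a star, so is
$(a,a^nt_1,\dots,a^nt_k)$, by twisting about $a$. If $(a,s,t,u)$ is a star, so is
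$(a,s,t,uw^n)$, by twisting about the boundary curve $w$, which $u$ crosses once,
just before it returns to the base point.
\end{enumerate}

The image of a loop under $\rho$ is denoted by the corresponding capital letter.
If $A$ is diagonal and $S$ is antidiagonal, then $S^{-1}A=A^{-1}S^{-1}$, so
$\tr W'=\tr(TS^{-1}A)=\tr(A^{-1}S^{-1}T)$. Since $A+A^{-1}=(\tr A)I$, in this case
\begin{equation}\label{eq:sum}
\tr W+\tr W'=\tr A\cdot\tr(S^{-1}T).
\end{equation}

\begin{lemma}\label{lem:traces}
Let $(a,s,t)$ be a star with $A=\diag(\lambda,\lambda^{-1})$ loxodromic, and
consider the separating curves $c_n=[a^ns,a^nt]$, $n\in\Z$.
\begin{enumerate}[\upshape(i)]
\item If $S(\infty)\neq T(\infty)$ and $S^{-1}(0)\neq T^{-1}(0)$, or if the same
holds with $0$ and $\infty$ exchanged, then $\tr\rho(c_n)$ is unbounded.
\item If $S$ is antidiagonal and $S^{-1}T$ is neither diagonal nor traceless,
then some $c_n$ is admissible.
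\end{enumerate}
\end{lemma}

\begin{proof}
With $P=T^{-1}S$ and $R=TS^{-1}$ we have
\[
\tr\rho(c_n)=\tr(PA^nRA^{-n})
=\lambda^{2n}P_{21}R_{12}+\lambda^{-2n}P_{12}R_{21}+P_{11}R_{11}+P_{22}R_{22}.
\]
The two hypotheses in (i) say that $P_{21}R_{12}\neq0$ and that
$P_{12}R_{21}\neq0$, respectively. This proves (i).

In (ii), $S$ exchanges $0$ and $\infty$, while $T$ is not antidiagonal. If
$T_{11}\neq0$, then $T(\infty)\neq0$ and $T^{-1}(0)\neq\infty$, so (i) applies.
The case $T_{22}\neq0$ is symmetric. Thus $\tr\rho(c_n)$ is unbounded.

Each side of $c_n$ contains a pair of pants bounded by $c_n$ and two curves
independent of $n$. These are two copies of $s^{-1}t$ on the side of the
one-holed torus, and $w,w'$ on the other side. So in the image of the fundamental
group of either side we can write $\rho(c_n)=YZ$, where $\tr Y$ and $\tr Z$ are
independent of $n$. By hypothesis and \eqref{eq:sum}, these traces are not both
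zero. Suppose that $\rho(c_n)$ is loxodromic and that $Y$ and $Z$ preserve its
axis. In an eigenbasis of $\rho(c_n)$ they are then both antidiagonal or both
diagonal. The former is impossible, since both traces would vanish. The latter
bounds $|\tr\rho(c_n)|$ in terms of $\tr Y$ and $\tr Z$. Hence $c_n$ is
admissible as soon as $|\tr\rho(c_n)|$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
In view of Remark~\ref{rem:easy}(i) and Lemmas~\ref{lem:twist}
and~\ref{lem:flips}, we must show that a nonelementary $\rho$ has an admissible
curve. Steps 1 and 2 produce a separating curve with loxodromic image. Steps 3--5
replace it if it is not admissible.

\step{1} Suppose that no nonseparating simple closed curve has loxodromic image
(compare \cite[Section~2]{LF} and \cite[Section~5]{BGMW}). By (a) there is a full
star $(a,t_1,\dots,t_{2g-1})$ with $A\neq\pm I$. By (b) and (c), the matrices
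$A$, $A^nT_j$, $T_j^{-1}T_k$ and $AT_j^{-1}T_k$, where $j<k$ in the last two,
have traces in $[-2,2]$. If $A$ were parabolic, say
$A=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, the boundedness
of $\tr(A^nT_j)$ would make every $T_j$ upper triangular, and $\rho$ reducible.
So we may take $A=\diag(e^{i\theta},e^{-i\theta})$ with $\sin\theta\neq0$.

A matrix $M$ for which $\tr M$ and $\tr(AM)$ are real has
$M_{22}=\overline{M_{11}}$. Applied to $T_j$ and then to $T_j^{-1}T_k$, this gives
\[
T_j=\begin{pmatrix}\alpha_j&\beta_j\\ \delta_j&\overline{\alpha_j}\end{pmatrix},
\qquad \delta_j\beta_k=\overline{\beta_j\delta_k}.
\]
The last equation holds for all $j$ and $k$: exchanging the indices conjugates
it, and for $j=k$ it follows from $\det T_j=1$. By irreducibility some $\beta_k$
is nonzero. Then $\kappa=\overline{\delta_k}/\beta_k$ is real, and
$\delta_j=\kappa\overline{\beta_j}$ for all $j$. If $\kappa=0$, then $\rho$ is
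reducible. If $\kappa<0$, it preserves the definite Hermitian form
$-\kappa|z_1|^2+|z_2|^2$. Hence $\kappa>0$, and
\[
\tr[A,T_k]=2+4\kappa|\beta_k|^2\sin^2\theta>2 .
\]
So the separating curve $[a,t_k]$ has loxodromic image.

\step{2} Suppose instead that some nonseparating simple closed curve has
loxodromic image. Then there is a full star $(a,t_1,\dots,t_r)$, $r=2g-1$, with
$A=\diag(\lambda,\lambda^{-1})$ loxodromic. Relation \eqref{eq:relation} reads
\[
VA=AV',\qquad\text{where}\quad
V=T_1T_2^{-1}\cdots T_r,\quad V'=T_rT_{r-1}^{-1}\cdots T_1 .
\]
We claim that the points $T_j(\infty)$ are not all equal. If they were, we could
write $T_je_1=\mu_j\xi$ for a fixed vector $\xi$. Then $Ve_1=V'e_1=\mu\xi$ with
$\mu=\mu_1\mu_2^{-1}\cdots\mu_r$, and the relation gives $A\xi=\lambda\xi$. So
$\xi$ would be a multiple of $e_1$, and $\rho$ would be reducible. The same
argument, applied to $e_2$ and the inverse of the relation, shows that the points
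$T_j^{-1}(0)$ are not all equal.

Given two nonconstant functions on a set, some pair of elements is separated by
both. Indeed, take a pair separated by the first function. If the second does not
separate it, take a third element at which the second has a different value, and
pair it with one of the original two from which the first function separates it.
Hence Lemma~\ref{lem:traces}(i) applies to some $(a,t_j,t_k)$ with $j<k$, and
again there is a separating curve with loxodromic image.

\step{3} Let $c$ be the curve found in Step 1 or 2, and make $\rho(c)$ diagonal.
We may assume that $c$ is not admissible, so that the fundamental group of one
side maps into $\N$. Write $c^{\pm1}=\prod[a_j,b_j]$ in standard generators of
that group. Commutators in $\N$ are diagonal, so some $[A_j,B_j]$ is loxodromic.
In particular $A_j$ and $B_j$ are not both diagonal, so one of $A_j$, $B_j$,
$A_jB_j$ is diagonal and the other two are antidiagonal. Any two of $a_j$, $b_j$,
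$a_jb_j$ are represented by simple loops crossing once, with commutator conjugate
to $[a_j,b_j]^{\pm1}$. We thus have a star $(a,s)$ with
$A=\diag(\lambda,\lambda^{-1})$ and $S$ antidiagonal, for which $[A,S]=A^2$, and
hence $A$, is loxodromic.

Extend $(a,s)$ to a full star. As $\rho$ is nonelementary, one of its loops $t$
has $T\notin\N$, and so $S^{-1}T\notin\N$. If $\tr(S^{-1}T)\neq0$,
Lemma~\ref{lem:traces}(ii) finishes the proof. Otherwise $S^{-1}T$ has diagonal
entries $\nu,-\nu$ with $\nu\neq0$. Then $W=AS^{-1}T$ is not diagonal, it has
trace $(\lambda-\lambda^{-1})\nu$, and \eqref{eq:sum} gives
\begin{equation}\label{eq:sign}
\tr W'=-\tr W\neq0 .
\end{equation}

\step{4} Extend $(a,s,t)$ to a full star $(a,s,t,u_1,\dots,u_r)$, where now
$r=2g-3$. Relation \eqref{eq:relation} reads
\[
W\,(U_rU_{r-1}^{-1}\cdots U_1)^{-1}\,W'\,(U_1U_2^{-1}\cdots U_r)=I .
\]
Suppose that the matrices $U_kWU_k^{-1}$ were all equal. Then $U_k=U_1Z_k$ with
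$Z_k$ in the centralizer of $W$, which is abelian because $W\neq\pm I$. Both
products in parentheses would equal $U_1Z_1Z_2^{-1}\cdots Z_r$. So $W'$ would be
conjugate to $W^{-1}$, contrary to \eqref{eq:sign}. We may therefore choose $k$
with $U_kWU_k^{-1}\neq SW^{-1}S^{-1}$. The matrix $M=S^{-1}U_k$ then satisfies
$MWM^{-1}\neq W^{-1}$.

\step{5} The matrices $M$ and $MW$ are not both traceless, since
$M^2=(MW)^2=-I$ would give $MWM^{-1}=W^{-1}$. They are not both diagonal, since
$W$ is not diagonal. Now
\[
MW^{-1}+MW=(\tr W)\,M\qquad\text{with }\tr W\neq0,
\]
so each of $MW^{-1}$, $M$, $MW$ is a linear combination of the other two. It
follows that at most one of the three is traceless and at most one is diagonal.
Choose $n\in\{-1,0,1\}$ so that $MW^n=S^{-1}U_kW^n$ is neither. By (c),
$(a,s,u_kw^n)$ is a star, and Lemma~\ref{lem:traces}(ii) provides an admissible
curve.
\end{proof}

\begin{remark}
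Step 4 uses that \eqref{eq:relation} holds in $\SL(2,\C)$, and not merely up to
sign. This matches the discovery of Le~Fils \cite{LF} that in genus two certain
nonelementary representations to $\PSL(2,\C)$, none of which lifts to
$\SL(2,\C)$, have no Schottky pants decomposition.
\end{remark}

\end{document}
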